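\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{prop*}{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Rho}{\mathsf P}

\begin{document}
\title{On the uniqueness of conformal boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

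\begin{abstract}
A conformal boundary is obtained by embedding a pseudo--Riemannian
manifold conformally as an open subset of another one. We study how
far the result depends on the embedding, assuming nothing about the
boundary or the conformal factor. For null complete metrics which
satisfy the null energy condition, we show that all boundary points
are accessible. If such a metric has a compact completion in which the
null geodesics have bounded length, then this is its only compact
completion. For null complete Einstein metrics, every conformal
boundary consists of Penrose's hypersurfaces at infinity and isolated
vertices. The method works for regular parabolic geometries of any
rank. We use it to find all closed conformal manifolds which contain
flat space of indefinite signature as a dense open subset.
\end{abstract}

\maketitle

R.~Penrose proposed in \cite{Pen} to study the infinity of a spacetime
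by means of a conformal embedding into a larger manifold. Since the
embedding is a choice, one has to ask whether the resulting boundary
is determined by the spacetime. This question was taken up by
R.~Geroch \cite{Ger}, and by B.~Schmidt \cite{Sch}, who constructed an
intrinsic boundary from the conformal Cartan connection.
P.~Chru\'sciel \cite{Chr} obtained uniqueness theorems and
counterexamples for boundaries which are assumed to be hypersurfaces.
Arbitrary open embeddings, for general Cartan geometries, were studied
by C.~Frances \cite{Fr1,Fr2}. His method identifies the boundary near
those points which can be reached by paths of finite length, and such
points are dense in the boundary. In Riemannian signature the results
are more complete. In particular, the sphere is the only conformal
compactification of Euclidean space, see also \cite{Eas}. In
indefinite signature, inaccessible boundary points do occur for very
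simple domains. As far as we know, they have not been excluded even
for Minkowski space, and so its compactifications have not been
determined.

We solve the uniqueness problem for arbitrary smooth open embeddings
under two standard hypotheses of general relativity, null completeness
and the null energy condition. The first section translates them into
a property of distinguished curves, which makes sense for all
parabolic geometries. In Section \ref{2} we deduce from it, by a
volume argument, that every boundary point is accessible (Theorem
\ref{2.3}). It follows that a compact completion in which the null
geodesics have bounded length contains all other completions, and is
the only compact one (Theorem \ref{2.5}). The third section deals with
Einstein metrics. Here the boundary and the conformal factor
automatically have the form postulated by Penrose, apart from isolated
vertices in the Ricci flat case (Theorem \ref{3.4}). In the last
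section we prove that a closed regular parabolic geometry which
contains the big cell of a flag manifold densely has the same
universal covering as the flag manifold. This leads to the list of all
closed conformal compactifications of $\R^{p,q}$ (Theorem \ref{4.2}).
We finish with an example which shows that neither of the two
hypotheses can be dropped.

\section{Basic notions}\label{1}

\subsection{The geometries}\label{1.1}
We refer to \cite{CS,Sha} for background. Let $G$ be a real semisimple
linear algebraic group, whose Lie algebra is graded as
$\g=\g_{-k}\oplus\dots\oplus\g_k$, with
$\n=\g_{-k}\oplus\dots\oplus\g_{-1}$ generated by $\g_{-1}$. We put
$\g^i=\g_i\oplus\dots\oplus\g_k$. Let $P$ be a parabolic subgroup with
Lie algebra $\p=\g^0$ such that $G/P$ is connected, and let $G_0$ be
its Levi subgroup. We write $n=\dim G/P$ and $o=eP$.

A \textit{geometry} will be a connected smooth manifold $M$ without
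boundary, together with a principal $P$--bundle $\G\to M$ and a smooth
Cartan connection $\om\in\Omega^1(\G,\g)$. We always assume that $\om$
is regular, i.e.~that its curvature function satisfies
$\kappa(\g^i,\g^j)\subset\g^{i+j+1}$ for $i,j<0$. Our main example is
the normal Cartan connection of a conformal structure of signature
$(p,q)$, for which $G=PO(p+1,q+1)$ and $\n=\g_{-1}=\R^{p,q}$. All
conformal structures below satisfy $p,q\ge1$ and $n=p+q\ge3$. Open
conformal embeddings then lift to embeddings of the Cartan geometries.

The \textit{development} of a piecewise smooth curve $u(t)$ in $\G$ is
the curve $a(t)$ in $G$ with $a(0)=e$ and $a^{-1}a'=\om(u')$. If
$b(t)$ is a curve in $P$, then the development of $u(t)b(t)$ is
\begin{equation}\label{dev}
b(0)^{-1}a(t)b(t).
\end{equation}

On each geometry we choose a complete auxiliary Riemannian metric, a
reduction $\K\subset\G$ to a maximal compact subgroup of $P$, and a
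principal connection on $\K$. Lengths and volumes always refer to the
auxiliary metric. Over a compact subset of $M$, the development of the
horizontal lift of a path to $\K$ has length at most a constant times
the length of the path, for a fixed left invariant metric on $G$.

\subsection{Extensions and completions}\label{1.2}
An \textit{extension} of a geometry $U$ is a geometry $M$ which
contains $U$ as an open subset and induces its structure. The
\textit{inner distance} of two points of $U$ is the infimum of the
lengths, measured in $M$, of the paths in $U$ which join them. The
\textit{completion} $\hat U$ of $U$ in $M$ is the metric completion
for this distance. As a topological space, it does not depend on the
auxiliary metric.

The inclusion extends to a Lipschitz map $\pi:\hat U\to M$ with
$\pi^{-1}(U)=U$. The image of $\pi$ consists of the end points of the
paths of finite length in $U$, and such points are called
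\textit{accessible}. Several points of $\hat U$ may lie over one point
of $M$, since $U$ may approach its boundary from several sides.

\subsection{Half completeness}\label{1.3}
Let us fix a $G_0$--invariant subset $A\subset\g_{-1}$ which spans
$\g_{-1}$. By \cite[Proposition 1.3]{CSZ}, the generalized geodesics
determined by $A$ are the projections of the flow lines of the
constant vector fields $\om^{-1}(X)$, $X\in A$. We call them
\textit{$A$--geodesics}. For conformal structures we always take for
$A$ the null cone, so the $A$--geodesics are the null geodesics with
their projective parametrizations.

A geometry is called \textit{half complete} if no maximal flow line of
a field $\om^{-1}(X)$, $X\in A$, has a bounded interval of definition.
Thus each flow line can be continued forever in at least one of the
two directions. This is an intrinsic property. We shall test it by the
following observation.

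\begin{lem*}
Let $u:[0,t_1)\to\G$ be a flow line of $\om^{-1}(X)$, $t_1<\infty$,
whose projection has finite length. Then $u$ extends beyond $t_1$.
\end{lem*}
\begin{proof}
Write $u(t)=v(t)b(t)$, where $v$ is a horizontal curve in $\K$. Both
$v$ and its development $a$ converge as $t\to t_1$. By \eqref{dev},
$b(t)=a(t)^{-1}b(0)\exp(tX)$ converges in the closed subgroup $P$.
Hence $u(t)$ converges.
\end{proof}

A metric is \textit{null complete} if its null geodesics are defined
for all values of the affine parameter. It satisfies the \textit{null
energy condition} if $\Ric(\xi,\xi)\ge0$ for all null vectors $\xi$.
Einstein metrics satisfy this condition with equality. The next
argument is essentially the one by which M.~Markowitz \cite{Mar}
showed that his conformal pseudodistance vanishes for such metrics.

\begin{prop}\label{1.4}
The conformal structure of a null complete metric which satisfies the
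null energy condition is half complete.
\end{prop}
\begin{proof}
Suppose that a maximal flow line is defined on a bounded interval
$(t_0,t_1)$, and let $s$ be an affine parameter on its projection $c$.
By null completeness and Lemma \ref{1.3}, $s$ is unbounded at both
ends, so it runs through all of $\R$. The projective parameter $t$ is
a quotient $y_1/y_2$ of two solutions of
$$
\frac{d^2y}{ds^2}+\frac1{n-2}\Ric\Bigl(\frac{dc}{ds},\frac{dc}{ds}\Bigr)y=0,
$$
see \cite{Mar}, and we may take $y_2>0$ since $t$ is finite. Then
$y_1-t_0y_2$ and $t_1y_2-y_1$ are positive solutions. They are concave
on $\R$, hence constant. Thus $t$ is constant, a contradiction.
\end{proof}

\subsection{The big cell}\label{1.5}
For general $(G,P)$, the role of flat space is played by the big cell
$N=\exp(\n)o$, which is open and dense in $G/P$. Choose a system of
restricted roots whose positive root spaces lie in $\p$. Let $A$ be
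the union of the sets $\Ad(G_0)\g_{-\alpha}$, where $\alpha$ runs
through the simple restricted roots with $\g_{-\alpha}\subset\g_{-1}$.
These root spaces generate $\g_{-1}$ as a $\g_0$--module, so $A$ spans
$\g_{-1}$.

\begin{prop*}
With this choice of $A$, the big cell is half complete. The lengths of
the $A$--geodesics of $G/P$ are uniformly bounded.
\end{prop*}
\begin{proof}
We show that a curve $t\mapsto a\exp(tX)o$ with $ao\in N$ and
$0\ne X\in A$ lies outside of $N$ for at most one value of $t$. Since
$\exp(\n)$ and $G_0$ preserve $N$, we may assume that
$X\in\g_{-\alpha}$ and $a\in\exp(\g^1)$. Write $a=a_1a_2$, where
$a_1\in\exp(\g_\alpha\oplus\g_{2\alpha})$ and $a_2$ lies in the
unipotent group corresponding to the remaining positive roots. As
$\alpha$ is simple, the latter group is normalized by $\exp(tX)$, and
it fixes $o$. So our curve is $t\mapsto a_1\exp(tX)o$. It is injective
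and lies in the orbit of $o$ under the rank one subgroup associated to
$\alpha$. This orbit is a sphere, all of whose points but one belong
to $\exp(\g_{-\alpha}\oplus\g_{-2\alpha})o\subset N$.

The $A$--geodesics of $G/P$ are injective, and their images are
members of one semialgebraic family of curves in a compact
semialgebraic manifold. Hence their lengths are bounded by the
Cauchy--Crofton formula.
\end{proof}

\section{Accessibility and uniqueness}\label{2}

Half completeness does not tell us in which direction a geodesic stays
in $U$. It does tell us that at least half of the parameter values are
available at each step of a broken geodesic. We shall see that this
prevents $U$ from becoming thin in any extension.

\subsection{Broken geodesics}\label{2.1}
Since $A$ generates the Lie algebra $\n$, there are
$X_1,\dots,X_m\in A$ such that the polynomial map
$$
\R^m\to N,\qquad t\mapsto\exp(t_1X_1)\cdots\exp(t_mX_m)o
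$$
has rank $n$ somewhere. For conformal structures we simply take a
basis of null vectors.

Let $M$ be any geometry. For $u\in\G$ and small $t\in\R^m$, follow the
flow of $\om^{-1}(X_1)$ from $u$ for time $t_1$, then the flow of
$\om^{-1}(X_2)$ for time $t_2$, and so on. We denote by $c_{u,t}$ the
projection of this curve to $M$, and by $\Psi_u(t)$ its end point.

\begin{lem*}
Let $C\subset M$ be compact. For every sufficiently small $r>0$ there
is $\delta>0$ with the following property. If $u\in\K|_C$ and
$E\subset M$ is a Borel set with $\vol(E)<\delta$, then the set of all
$t\in[-r,r]^m$ with $\Psi_u(t)\in E$ has measure less than $r^m$.
\end{lem*}
\begin{proof}
We first show that, for small $r$, each $\Psi_u$ is a submersion
almost everywhere on the cube $[-r,r]^m$. (In the conformal case it is
even a diffeomorphism near $0$.) If a tangent vector of $\G$ is
transported by the flow of $\om^{-1}(X)$, then its image $J$ under
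$\om$ satisfies
$$
J'=-[X,J]+\kappa(X,J).
$$
The partial derivative $\partial\Psi_u/\partial t_j$ is represented in
$\g/\p$ by the solution which starts with $X_j$ and runs along the
remaining pieces of the curve. By regularity, $\kappa(X,\cdot)$
preserves the filtration of $\g$ for $X\in\g_{-1}$. Hence, if we
replace $t$ by $\ep t$, the $\g_{-i}$--component of this solution is
$\ep^{i-1}$ times its value at $t$ in the model $G/P$, up to an error
$O(\ep^i)$. Therefore a suitable $n\times n$ minor $\Delta$ of the
differential of $\Psi_u$ satisfies
$$
\Delta(u,\ep t)=\ep^d\bigl(\Delta_0(t)+O(\ep)\bigr),\qquad
d=\textstyle\sum_{i\ge1}(i-1)\dim\g_{-i},
$$
where $\Delta_0$ is a nonzero polynomial independent of $u$. Choose
$\tau$ with $\Delta_0(\tau)\ne0$. For small $r$, the $d$th derivative
of $\Delta(u,\cdot)$ in the direction $\tau$ has no zero on the cube,
for all $u$ in the compact set $\K|_C$. So $\Delta(u,\cdot)$ has at
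most $d$ zeros on each segment in the cube parallel to $\tau$, and its
zero set has measure zero.

Now fix $u_0\in\K|_C$ and choose a compact set $T$ of regular points
of $\Psi_{u_0}$ whose complement in the cube has measure less than
$r^m/2$. For $u$ near $u_0$, the images under $\Psi_u$ of the Lebesgue
measure on $T$ have uniformly bounded densities. This gives a $\delta$
which works near $u_0$, and finitely many such neighborhoods cover
$\K|_C$.
\end{proof}

\begin{lem}\label{2.2}
Let $M$ be an extension of a half complete geometry $U$, and let
$C\subset M$ be compact. For every sufficiently small $r>0$ there is a
compact set $K\subset U$ such that each point of $U\cap C$ is joined
to $K$ by a broken geodesic $c_{u,t}$ contained in $U$, with
$u\in\K|_C$ and $t\in[-r,r]^m$.
\end{lem}
\begin{proof}
For small $r$, all the curves $c_{u,t}$ in question are defined and
lie in a compact set $C'\subset M$. Take $\delta$ from Lemma
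\ref{2.1}. Since $U\cap C'$ has finite volume, there is a compact set
$K\subset U$ with $\vol((U\cap C')\setminus K)<\delta$.

Let $u\in\K$ lie over a point of $U\cap C$, and let $T_u$ be the set
of those $t\in[-r,r]^m$ for which $c_{u,t}$ is contained in $U$. It is
open in the cube. Suppose that $t_1,\dots,t_{j-1}$ are such that the
first $j-1$ pieces lie in $U$. By half completeness, the $j$th piece
lies in $U$ either for all $t_j\in[0,r]$ or for all $t_j\in[-r,0]$.
Fubini's theorem shows that the measure of $T_u$ is at least $r^m$. By
Lemma \ref{2.1}, the subset $\Psi_u(T_u)$ of $U\cap C'$ has to meet
$K$.
\end{proof}

\begin{thm}\label{2.3}
Let $M$ be any extension of a half complete geometry $U$. Then
$\pi:\hat U\to M$ is proper, and its image is the closure of $U$. In
particular, every boundary point of $U$ is accessible, and $\hat U$ is
compact if $U$ is relatively compact in $M$.
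\end{thm}
\begin{proof}
Let $C\subset M$ be compact. The broken geodesics in Lemma \ref{2.2}
have length $O(r)$, and a compact subset of $U$ is totally bounded for
the inner distance. Since $r$ may be arbitrarily small, $U\cap C$ is
totally bounded, so its closure in $\hat U$ is compact. This closure
contains the preimage of the interior of $C$. Hence $\pi$ is proper,
and therefore its image is closed.
\end{proof}

\subsection{Comparison of two extensions}\label{2.4}
Let $M$ and $M_1$ be two extensions of $U$, with completions $\hat U$
and $\hat U_1$. Then $U$ carries two auxiliary metrics. We compare
them through the Cartan bundle, as in \cite{Sch,Fr1}. We say that they
are \textit{$\Lambda$--equivalent} on a subset of $U$ if at all its
points each of the two norms is at most $\Lambda$ times the other one.

\begin{lem*}
For each compact $K\subset U$ and each $L>0$ there is $\Lambda\ge1$
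such that the two metrics are $\Lambda$--equivalent along every path
in $U$ which starts in $K$ and has length at most $L$ in both $M$ and
$M_1$.
\end{lem*}
\begin{proof}
All such paths lie in fixed compact subsets of $M$ and $M_1$. Their
horizontal lifts $u$ and $u_1$ to the two reductions have developments
in a fixed compact subset of $G$. Write $u_1(t)=u(t)b(t)$. Since $K$
is compact, $b(0)$ lies in a fixed compact subset of $P$, and by
\eqref{dev} so does $b(t)$. Each of the two frames identifies the
tangent space with $\g/\p$, with bounded distortion of the
corresponding auxiliary norm. The two identifications differ by
$\Ad(b(t))$, and the claim follows.
\end{proof}

Let $W\subset\hat U$ be the open set of those points around which
there is an inner ball on which the metrics are $\Lambda$--equivalent
for some $\Lambda$. If such a ball has radius $2r$, then a path in $U$
from the concentric ball of radius $r$ to the complement of the larger
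one has length at least $r/\Lambda$ in $M_1$. Hence the small inner
balls for the two distances are comparable near each point of $W$.
Consequently, the identity of $U$ extends to an injective, open and
locally bi--Lipschitz map $W\to\hat U_1$.

\begin{thm}\label{2.5}
Let $U$ be half complete. Suppose that $U$ has an extension $M_1$ in
which it is relatively compact, and in which the $A$--geodesics of $U$
have u\-ni\-form\-ly bounded length. Then for every extension $M$, the
identity of $U$ extends to an open embedding $\hat U\to\hat U_1$.

If $U$ is relatively compact in $M$, then this embedding is a
bi--Lipschitz homeomorphism, and the inclusion $U\subset M$ extends to
a continuous map of $\hat U_1$ onto the closure of $U$ in $M$.
\end{thm}
\begin{proof}
Let $C\subset M$ be compact. By Lemma \ref{2.2}, each point of
$U\cap C$ is joined to a fixed compact set $K\subset U$ by a path in
$U$ of bounded length in $M$. This path consists of $m$ pieces of
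$A$--geodesics of $U$, so its length in $M_1$ is bounded as well. By
Lemma \ref{2.4}, the two metrics are $\Lambda$--equivalent on
$U\cap C$ for some $\Lambda$. Thus $W=\hat U$, which proves the first
claim. In the relatively compact case we may take $C\supset U$, and
the last claim follows from Theorem \ref{2.3}.
\end{proof}

Together with Proposition \ref{1.4}, this gives:

\begin{cor*}
Let $(U,g)$ be null complete and satisfy the null energy condition.
Then, in every conformal extension, all boundary points of $U$ are
accessible. If $U$ has one compact completion in which its null
geodesics have bounded length, then all conformal embeddings of $U$
onto relatively compact open sets lead to this completion, and all
other ones lead to open subsets of it.
\end{cor*}

For Minkowski space we may take $M_1=G/P$. Then $\hat U_1$ is the
usual completion by future and past null infinity and the three points
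$i^0$, $i^\pm$. The Corollary also applies to any such spacetime which
is the interior of a compact conformal manifold with spacelike
boundary, provided that each null geodesic has two end points there.
Indeed, the length is then a continuous function on the compact
manifold of null directions, by transversality. De Sitter space is the
basic example.

\section{Einstein metrics}\label{3}

In this section, $M$ is a conformal manifold and $U\subset M$ is a
connected open subset, on which the conformal class contains a null
complete Einstein metric $g$. We determine the local structure of
$\hat U$. If the conformal factor is known to be smooth on all of $M$,
the shape of its zero set is well understood, see \cite{Gov,CGH}. In
our situation it is given on $U$ only, and it may have no smooth
extension to $M$ at all.

\subsection{The scale tractor}\label{3.1}
Choose a metric $g_0$ in the conformal class on $M$, with Levi--Civita
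connection $\nabla$ and Schouten tensor $\Rho$, and write
$g=\si^{-2}g_0$ with $\si>0$ on $U$. By \cite{BEG}, the Einstein
equation says that $\si$ is the first component of a solution
$I=(\si,\mu,\rho)$ of
\begin{equation}\label{trac}
d\si=\mu,\qquad \nabla\mu=-\si\Rho-\rho g_0,\qquad
d\rho=\Rho(\mu^\sharp,\cdot).
\end{equation}
Moreover, $2\si\rho+g_0(\mu,\mu)=-\operatorname{Scal}(g)/(n(n-1))$,
cf.~\cite{Gov}. These equations mean that $I$ is parallel for the
tractor connection, which is a smooth linear connection over all of
$M$. Hence $I$ extends continuously to $\hat U$, and this extension
has no zeros.

\begin{lem*}
A piecewise smooth path in $M$ which starts in $U$ stays in $U$ as
long as the parallel transport of $I$ along it has positive first
component. In particular, $\si=0$ on $\hat U\setminus U$.
\end{lem*}
\begin{proof}
Suppose that $c([0,1))\subset U$ and that the transported tractor has
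$\si>0$ at $y=c(1)$. We have to show that $y\in U$. For $u$ over $y$,
the map $\Psi_u$ from \ref{2.1} is a diffeomorphism near $0$. So
$c(t)$ is joined to $y$ by a broken null geodesic, whose length tends
to zero as $t\to1$. If $t$ is close to $1$, the transport of $I(c(t))$
along this curve has its first component bounded below by a positive
constant. As long as the curve is in $U$, this transport equals $I$.
The affine parameter for $g$ on each piece is $\int\si^{-2}d\tau$,
where $\tau$ is an affine parameter for $g_0$, so it stays bounded. By
null completeness the curve cannot leave $U$.
\end{proof}

Let us fix $\hat y\in\hat U\setminus U$, put $y=\pi(\hat y)$, and
choose $y_j\in U$ converging to $\hat y$. Then
$I(\hat y)=(0,\mu_0,\rho_0)\ne0$, and there are two cases.

\subsection{Hypersurface points}\label{3.2}
Suppose that $\mu_0\ne0$. Choose coordinates centered at $y$ with
$\mu_0=dx^n$, and put $B=(-a,a)^n$. Along all the short paths below,
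the component $\mu$ of the transported tractor is as close to $dx^n$
as we like, provided that $a$ is small and $j$ is large.

The first component increases along the segment from $y_j$ to
$(0,\dots,0,a)$, and at its end it is at least $a/2$. It stays
positive if we continue along any segment in the face $x^n=a$. By
Lemma \ref{3.1}, the first segment and the whole face lie in $U$. Now
transport $I$ from this face along the lines parallel to the
$x^n$--axis. The first component $\tilde\si$ of the result is a smooth
function on the closure of $B$. It has $\partial_n\tilde\si$ close to
$1$, and it is negative on the face $x^n=-a$. So
$O=\{\tilde\si>0\}\cap B$ is the part of $B$ above the graph of a
smooth function.

By Lemma \ref{3.1}, $O\subset U$ and $\si=\tilde\si$ on $O$. The graph
is disjoint from $U$, since $\si$ is positive and continuous on $U$.
Hence $O$ is a connected component of $U\cap B$. It contains $y_j$ for
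large $j$, since these points are joined to $O$ within $U\cap B$.

\subsection{Vertices}\label{3.3}
Suppose that $\mu_0=0$. Then $\rho_0\ne0$ and
$\operatorname{Scal}(g)=0$. We use normal coordinates $x$ for $g_0$ at
$y$, write $\langle\ ,\ \rangle$ for $g_0(y)$, and put
$Q(x)=-\frac12\rho_0\langle x,x\rangle$. Let
$\tilde I=(\tilde\si,\tilde\mu,\tilde\rho)$ be obtained from
$I(\hat y)$ by parallel transport along the rays. On the ray
$t\mapsto tx$, equations \eqref{trac} give
$$
\tilde\si''+\Rho(x,x)\tilde\si=-\tilde\rho\,\langle x,x\rangle,\qquad
\tilde\si(0)=\tilde\si'(0)=0.
$$
Thus, on a small coordinate ball $B$, the function $\tilde\si$ is the
product of $Q$ with a positive smooth function.

Since the signature is indefinite, there is $x_0\in B$ with
$Q(x_0)>0$. Passing to a subsequence and replacing $x_0$ by $-x_0$ if
necessary, we may assume that $\mu(y_j)(x_0)\ge0$. Let $O$ be the
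component of $\{Q>0\}\cap B$ which contains $x_0$. We claim that
$O\subset U$ and that $I=\tilde I$ on $O$.

Choose $r_j\to0$ so slowly that $|y_j|$, $|\mu(y_j)|$ and
$\si(y_j)^{1/2}$ are all $o(r_j)$. Integrating \eqref{trac}, we see
that the transport of $I(y_j)$ along any path of length $O(r_j)$
satisfies
\begin{equation}\label{asy}
\rho=\rho_0+o(1),\qquad \mu=dQ+o(r_j),\qquad \si=Q+o(r_j^2).
\end{equation}
Fix $x\in O$. We join $y_j$ to $x$ in three steps.

First, follow the $g_0$--geodesic from $y_j$ with initial velocity
$x_0$ for time $r_j$. Along it $\si'(0)\ge0$ and
$\si''=2Q(x_0)+o(1)>0$, so $\si$ stays positive. The end point is
$r_jx_0+o(r_j)$.

Second, go to $r_jx_0$ along a segment, and then to $r_jx$ along a
fixed path in $O$ from $x_0$ to $x$, rescaled by $r_j$. Here $Q/r_j^2$
is bounded below by a positive constant, so $\si>0$ by \eqref{asy}.

Third, follow the ray $tx$ for $r_j\le t\le1$. The difference of the
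transported tractor and $\tilde I$ is parallel along this ray, and by
\eqref{asy} its initial value is $(o(r_j^2),o(r_j),o(1))$. So the
difference is $o(1)$ throughout. Two integrations of \eqref{trac} show
that its first component is $o(t^2)$ as $j\to\infty$, uniformly in
$t$. Since $\tilde\si(tx)/t^2$ is bounded below by a positive
constant, $\si$ stays positive again.

By Lemma \ref{3.1}, the whole path lies in $U$ for large $j$. Hence
$x\in U$ and $I(x)=\tilde I(x)+o(1)$, which proves the claim. As in
\ref{3.2}, it follows that $O$ is a component of $U\cap B$ which
contains $y_j$ for large $j$.

In both cases, the inner distance of $O$ is comparable to the
coordinate distance near $y$, and a short path in $U$ which starts in
$O$ near $y$ cannot leave $O$. So the closure of $O$ in $B$ is
identified with a neighborhood of $\hat y$ in $\hat U$. In particular,
the fibers of $\pi$ are discrete. Combining this with Proposition
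\ref{1.4} and Theorem \ref{2.3}, we obtain:

\begin{thm}\label{3.4}
Let $(M,[g_0])$ be a conformal manifold of indefinite signature and
dimension at least three. Let $g=\si^{-2}g_0$ be a null complete
Einstein metric on a connected open subset $U\subset M$. Then $\pi$ is
a proper map with finite fibers of $\hat U$ onto the closure of $U$.

Each point $\hat y\in\hat U\setminus U$ has a neighborhood which is
mapped homeomorphically onto the closure in $B$ of a component $O$ of
$U\cap B$, where $B$ is a neighborhood of $y=\pi(\hat y)$. The
function $\si|_O$ extends smoothly to $B$, and one of the following
holds.

\noindent
(1) $O$ is one side of a smooth hypersurface through $y$, for which
$\si$ is a defining function.

\noindent
(2) $g$ is Ricci flat, $O$ is a component of the complement of the
null cone of $y$ in $B$, and $\si$ vanishes on this cone and has a
nondegenerate critical point at $y$.
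\end{thm}

The points of the second type, the \textit{vertices}, are isolated in
$\hat U$. If $U$ is relatively compact, then $\hat U$ is compact and
$\si$ has no small positive critical values. So $U$ is diffeomorphic
to the interior of a compact manifold with boundary.

\subsection{Asymptotically simple spaces}\label{3.5}
For Einstein metrics we can also dispense with the compactness
hypothesis in Theorem \ref{2.5}. Suppose that $U$ has an extension
$M_1$ in which each null geodesic of $U$ has finite length. This holds
for the asymptotically simple spaces of \cite{Pen}, with $\hat U_1$
being Penrose's completion, which need not be compact.

Let $M$ be another extension and let $\hat y\in\hat U$ be of type (1).
A null geodesic transversal to the boundary hypersurface gives a path
$c:[0,1)\to U$ which converges to $\hat y$ and has finite length in
both extensions. Take $\Lambda$ from Lemma \ref{2.4}, for $K=\{c(0)\}$
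and a number $L$ which exceeds both lengths by $1$. Consider a path in
$U$ which starts on $c$ and has length less than $1/\Lambda$ in $M$.
As long as its length in $M_1$ is at most $1$, the metrics are
$\Lambda$--equivalent along it. Therefore that length never reaches
$1$. So $\hat y$ belongs to the set $W$ from \ref{2.4}, and we have
shown:

\begin{prop*}
Suppose that a null complete Einstein manifold $U$ has a conformal
extension $M_1$ in which each null geodesic of $U$ has finite length.
Then, for every conformal extension $M$, the identity extends to an
open embedding of the complement of the vertices in $\hat U$ into
$\hat U_1$. If the scalar curvature is nonzero, then all of $\hat U$
embeds.
\end{prop*}

\section{Dense embeddings}\label{4}

The completion does not record how its boundary is glued to itself in
$M$. We now settle this remaining question for flat space. By a
\textit{compactification} of $U$ we mean a compact extension in which
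$U$ is dense.

\subsection{Compactifications of the big cell}\label{4.1}
Let $S$ be the universal covering of $G/P$, with the induced geometry.
By a \textit{sheet} we mean a connected component of the preimage in
$S$ of a translate $aN$, $a\in G$. Since $N$ is contractible, each
sheet is isomorphic to $N$.

\begin{thm*}
Every compactification of the big cell $N\subset G/P$ is isomorphic to
$\Gamma\backslash S$, where $\Gamma$ is a group of automorphisms of
$S$ acting freely and properly. The preimage of $N$ in $S$ is a
disjoint union of sheets, which are permuted simply transitively by
$\Gamma$. In particular, if $G/P$ is simply connected, then it is the
only compactification of $N$.
\end{thm*}
\begin{proof}
Let $M$ be a compactification. It is flat, since $N$ is dense. By
Proposition \ref{1.5} and Theorem \ref{2.5}, the auxiliary metrics of
$M$ and $G/P$ are equivalent on $N$, and $\pi:\hat N\to M$ is onto. In
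particular, the $A$--geodesics of $N$ have length at most some
constant $\ell$ in $M$.

We claim that $M\setminus N$ has measure zero. Take a point of
$\hat N$ and a chart of the flat geometry $M$ around its image, with
values in $G/P$. A small inner ball around the point meets $N$ in a
connected set. On this set, the chart agrees with the inclusion
$N\subset G/P$ up to an element of $G$. So the points of
$\hat N\setminus N$ in the ball are mapped into a translate of
$(G/P)\setminus N$. The claim follows by compactness of $\hat N$.

Now consider a flow line of $\om^{-1}(X)$, $X\in A$, over $M$. The set
of times at which it lies over $N$ is a disjoint union of maximal
intervals of definition for the geometry $N$. These are unbounded, so
there are at most two of them. By Fubini's theorem, for almost every
initial point the remaining times have measure zero. For such initial
points the projection to $M$ has length at most $2\ell$. By continuity
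on compact time intervals, this bound holds for all initial points.
Thus $\om^{-1}(X)$ is complete by Lemma \ref{1.3}.

By flatness, the constant vector fields form a Lie algebra isomorphic
to $\g$. It is generated by the complete fields corresponding to $A$
and to $\p$. By a theorem of Palais \cite{Pal}, a finite dimensional
Lie algebra generated by complete vector fields consists of complete
fields. So $M$ is a flat Cartan geometry with complete constant vector
fields. Such a geometry is locally Klein, i.e.~its developing map is a
covering, see \cite[Chapter 5]{Sha}. Hence $M=\Gamma\backslash S$.

Each lift of $N$ to $S$ projects to $G/P$ by the restriction of an
element of $G$, so its image is a sheet. The group $\Gamma$ permutes
the lifts simply transitively. If $S=G/P$, then each sheet is dense,
and so $\Gamma$ is trivial.
\end{proof}

The last statement applies, for instance, to all complex flag
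manifolds, and to the Heisenberg groups with their CR structures of
arbitrary signature. For projective structures in dimension $n\ge2$,
the sheets are the open hemispheres of $S^n$. So $\Gamma$ is generated
by a projective involution of $S^n$ without fixed points, which must
be the antipodal map. Thus $\R P^n$ is the only projective
compactification of $\R^n$.

\subsection{The conformal case}\label{4.2}
Here the translates of $N=\R^{p,q}$ are the complements of the null
cones $\langle\nu,\cdot\rangle=0$ in the quadric $G/P$, where
$\nu\in\R^{p+1,q+1}$ is a nonzero null vector. If $p,q\ge2$, then
$S=S^p\times S^q$ is the space of null rays, its conformal group is
$O(p+1,q+1)$, and each $\nu$ gives the two sheets
$\pm\langle\nu,\cdot\rangle>0$.

In Lorentzian signature $S=\R\times S^{n-1}$. Fix $x_0\in S^{n-1}$ and
put
$$
D=\{(t,x):|t|+\operatorname{dist}(x,x_0)<\pi\},\qquad
\zeta(t,x)=(t+\pi,-x).
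$$
Then $D$ is a sheet, which we identify with Minkowski space. The
sheets belonging to the same $\nu$ are the $\zeta^jD$,
$j\in\mathbb Z$, and two of them share a boundary hypersurface exactly
if they are consecutive. Each similarity of $D$ extends uniquely to a
conformal transformation of $S$. If it preserves the time orientation,
then it preserves all the $\zeta^jD$.

\begin{thm*}
(1) The time orientable conformal compactifications of Minkowski space
of dimension $n\ge3$ are exactly the manifolds
$$
\langle\zeta b\rangle\backslash(\R\times S^{n-1}),
$$
where $b$ is a similarity of $D$ which preserves the time orientation.
The remaining ones are the quotients by the groups generated by two
conformal involutions without fixed points, which exchange $D$ with
$\zeta D$ and with $\zeta^{-1}D$, respectively.

\noindent
(2) For $p,q\ge2$, the space $\R^{p,q}$ has exactly $p+q+1$ conformal
compactifications up to conformal diffeomorphism. They are the
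quotients of $S^p\times S^q$ by the involutions in $O(p+1,q+1)$ whose
space of fixed vectors is definite or zero, and has an indefinite
orthogonal complement.
\end{thm*}
\begin{proof}
Let $\Gamma\backslash S$ be a compactification, and call the lifts of
$N$ \textit{tiles}. Their closures are compact and form a locally
finite cover of $S$. Let $H$ be a small piece of the smooth part of
the boundary of a tile. The tile lies on one side of $H$, so $H$ is
covered by the boundaries of finitely many other tiles, and one of
these contains an open subset of $H$. An open piece of the null cone
$\langle\nu,\cdot\rangle=0$ spans $\nu^\perp$, so it determines $\nu$
up to scale. Thus the neighboring sheet for the same $\nu$ is a tile
as well. It follows that the tiles are exactly the sheets belonging to
a single $\nu$.

In case (1) we may assume that these are the $\zeta^jD$. Then $\Gamma$
acts simply transitively on $\mathbb Z$ and preserves adjacency. If it
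preserves the time orientation, it is generated by an element $\gamma$
with $\gamma D=\zeta D$, and $b=\zeta^{-1}\gamma$ is a similarity of
$D$. Otherwise it is generated by two involutions as in the statement.
Conversely, each of these groups permutes the $\zeta^jD$ simply
transitively, so it acts properly and cocompactly. Its nontrivial
elements of finite order are conjugate to the given involutions, so it
acts freely. The image of $D$ in the quotient is open and dense.

In case (2), $\Gamma$ is generated by an involution
$\tau\in O(p+1,q+1)$ with $\tau\nu=-\nu$. An involution acts freely on
the null rays if and only if its $+1$--eigenspace contains no nonzero
null vector. It reverses some $\nu$ if and only if its
$-1$--eigenspace is indefinite. So the $+1$--eigenspace has signature
$(0,0)$, or $(i,0)$ with $1\le i\le p$, or $(0,i)$ with $1\le i\le q$.
This signature determines the conjugacy class of $\tau$, and two
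quotients are conformally diffeomorphic exactly if the involutions are
conjugate.
\end{proof}

The usual quadric corresponds to $b=\operatorname{id}$ and
$\tau=-\operatorname{id}$. So Minkowski space has a unique compact
completion, while its future and past null infinities can be glued in
a continuous family of ways.

\begin{example}\label{4.3}
We show that both hypotheses of Corollary \ref{2.5} are needed. On
Minkowski space $\R^n$ with coordinates $(t,x^1,\dots,x^{n-1})$, put
$w=t-x^1$ and choose a point $z$ with $w(z)=1$. Let $U$ be the part of
the chronological future of $z$ on which $w<2$. The half space $w<2$
is the past of a point of null infinity, so $U$ is conformal to a
bounded causal diamond. In that realization it has a compact
completion, in which all null geodesics have bounded length.

The domain $U$ carries the flat metric, which satisfies the null
energy condition but is not null complete. A diamond is also conformal
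to the interior of the future cone, whose metric is
$e^{2s}(-ds^2+g_{\mathrm{hyp}})$ on $\R\times\mathbb H^{n-1}$. So the
conformal class of $U$ also contains the complete metric
$-ds^2+g_{\mathrm{hyp}}$, which violates the null energy condition.

Since $1<w<2$ on $U$, the sets $2^jU$, $j\in\mathbb Z$, are pairwise
disjoint. Hence $U$ embeds into the closed conformal manifold
$M=(\R^n\setminus\{0\})/\langle2\operatorname{id}\rangle$. The
corresponding completion is the closure of $U$ in $\R^n$, which is not
compact. Moreover, $U$ contains rays parallel to the vector
$(1,1,0,\dots,0)$. Their images in $M$ accumulate on the closed null
geodesic formed by the positive multiples of this vector. On this
geodesic $w=0$, so all its points are inaccessible boundary points of
$U$.
\end{example}

\end{document}
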